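# Separability of automatic relations is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether two automatic relations can be separated by a recognizable relation, even if one of them is the identity. This settles an open problem of Barceló, Figueira and Morvan. It is also undecidable whether an automatic graph has bounded clique number, although the existence of an infinite clique is decidable. No algorithm distinguishes regularly 2-colourable automatic graphs from those of infinite chromatic number, and finiteness of the chromatic number is Σ₂-complete. Finally, we classify the decidable promise homomorphism problems on automatic structures. The constructions adapt the copy/step reduction that Burjons, Frei and Raszyk introduced for transducers.

## 1. Introduction

A relation on words is *automatic* if it is accepted by a finite automaton that reads its arguments synchronously, with shorter words padded. A binary relation is *recognizable* if it is a finite union of products of regular languages.

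> **Separability problem.** Given automatic binary relations R and R′, is there a recognizable S with R ⊆ S and S ∩ R′ = ∅?

An *automatic graph* G = (V,E) has a regular vertex set and an automatic edge relation. Cliques and colourings ignore edge directions. A colouring is *regular* if it has finitely many colour classes, all of them regular languages. Let ω(G) be the supremum of the sizes of finite cliques, χ(G) the chromatic number, and χ_reg(G) the least number of colours in a proper regular colouring. Then

ω(G) ≤ χ(G) ≤ χ_reg(G) ≤ ∞.

### Previous results

It is decidable whether a single automatic relation is recognizable [CCG].

Barceló, Figueira and Morvan [BFM] proved that separability is equivalent to deciding whether χ_reg(G) < ∞. They proved undecidability when the size of the solution is fixed in advance. For each fixed k ≥ 2, it is undecidable whether χ_reg(G) ≤ k, and whether a separator with at most k products exists. Köcher [Köc] had shown that χ(G) ≤ 2 is undecidable.

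The unrestricted problem was left open in [BFM], and it is Open Problem VII.1.10 in Morvan's 2025 thesis [Mor]. The concluding discussion of [BFM] conjectures that:

- separability is undecidable;
- the properties ω < ∞, χ < ∞ and χ_reg < ∞ are pairwise different;
- the property ω < ∞ is decidable, as the existence of an infinite clique is [Rub, KL].

Cuvelier and Morvan [CM] extended the fixed-k colouring results to homomorphisms into any fixed finite structure. That problem is decidable exactly when the target has finite duality. Their theorem does not cover an unbounded number of colours.

### New results

**Theorem 1.** From a deterministic Turing machine M one can compute a loopless automatic graph G_M with the following properties.

1. If M halts on the empty input after exactly T steps, then ω(G_M) = χ(G_M) = χ_reg(G_M) = T+1.
2. If M does not halt on the empty input, then ω(G_M) = ∞.

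**Theorem 2.** The following problems are Σ₁-complete, and hence undecidable.

1. Given an automatic graph G, is ω(G) < ∞?
2. Given an automatic graph G, is χ_reg(G) < ∞?
3. The separability problem, even when R is a length-preserving relation over {0,1} and R′ is the identity.
4. Separability of two one-turn visibly pushdown languages by a regular language, even when one of the two is fixed.

This proves the first conjecture and refutes the third. Item 4 strengthens Kopczyński's theorem for general visibly pushdown languages [Kop].

Two sets are *recursively inseparable* if no decidable set contains one and is disjoint from the other.

**Theorem 3.**

1. The automatic graphs with χ_reg ≤ 2 are recursively inseparable from those with χ = ∞.
2. There is a bipartite automatic graph with χ_reg = ∞.
3. Deciding whether an automatic graph has χ < ∞ is Σ₂-complete.

Item 1 implies the undecidability of all the fixed-k problems above at once. Item 2 is the substantial half of the second conjecture. The other half is witnessed by the classical shift graph, with edges (i,j)—(j,k) for i<j<k, which is automatic and has ω = 2 and χ = ∞.

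An *automatic structure* has a regular domain and finitely many automatic relations. Write X → A if there is a homomorphism from X to A. For finite A, write X →_reg A if there is one whose fibres are regular. A finite structure D has *finite duality* if there is a finite set 𝓕 of finite structures such that a finite Y maps to D exactly when no member of 𝓕 maps to Y.

**Theorem 4.** Let A → B be nonempty finite structures over a finite relational signature. The following are equivalent, where X ranges over automatic structures given by automata.

1. There is a finite D with finite duality such that A → D → B.
2. Some decidable set contains every X with X → A, and contains only X with X →_reg B.
3. Some decidable set contains every X with X →_reg A, and contains only X with X → B.
4. Every X with X → A satisfies X →_reg B.

The case A = B is due to [CM], and we use their positive result. The new part is the negative direction for all pairs (A,B).

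### The idea

Burjons, Frei and Raszyk [BFR] use a transducer that reads a list of machine configurations in one of two modes. In *copy* mode it reproduces the list. In *step* mode it advances every entry and inserts a fresh initial configuration. Neither mode checks that the list is a computation, but agreement between the two outputs forces this by induction. A boundedness property of the transducer thereby reflects a boundedness property of the machine.

Our separability instance consists of the same two modes: the identity, and a relation that advances configurations and supplies fresh initial ones. In [BFR] the insertion shifts the list, which needs an unbounded lag between the heads. Synchronous automata have no lag. We therefore keep the configurations in place and run the induction along a walk in the graph. Nested intervals ensure that some list entry is advanced at every step of the walk, while leaving enough freedom to form cliques.

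## 2. Conventions

We use two standard facts, both effective.

- **(A1)** Relations first-order definable from automatic relations are automatic, and first-order sentences about them are decidable [KN].
- **(A2)** A relation on words of equal length is automatic if it is definable in monadic second-order logic (MSO) over their positions (Büchi–Elgot–Trakhtenbrot). MSO can express that the factor between two positions belongs to a given regular language.

All relations we construct are length-preserving. Replacing letters by binary codewords of one fixed length preserves automaticity, and it preserves and reflects regularity. We may therefore use any finite alphabet.

**Machines.** Machines are deterministic, have one right-infinite tape, and never move off its left end. They halt exactly on entering an accepting or a rejecting state. The initial state is neither. The input is empty unless stated otherwise.

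A *configuration of width w ≥ 1* is a two-track word of length w. The first track shows w tape cells, with the state attached to the scanned cell. The second is a *clock* 1^t 0^(w−t), with value t.

Let C be the set of all configurations, reachable or not. Let I ⊆ C be the set of initial configurations of all widths, with clock 0. Let F ⊆ C be the set of rejecting configurations. All three sets are regular.

Write c ⊢ d if c and d have equal width and d results from c by one machine step and one clock increment. There is no successor if the head or the clock would overflow. Thus ⊢ is an automatic partial function, and c ⊢ c never holds.

A *run of length t* is a sequence c₀ ⊢ ⋯ ⊢ c_t with c₀ ∈ I. Every run displays an initial part of the true computation. Since the width is arbitrary, a run of length t exists exactly when M makes at least t steps.

**Lists.** Let Λ be a finite set of labels, disjoint from the alphabet of C. A *Λ-list* is a word

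u = λ₁x₁ λ₂x₂ ⋯ λ_N x_N, with λ_p ∈ Λ and x_p ∈ C.

Its *slot* p has label λ_p and holds the configuration u[p] = x_p. Lists are *aligned* if they have the same length and their labels occur at the same positions.

## 3. Proof of Theorem 1

Use the labels Λ = {◁, +, −}. A *segment* of a list is a maximal interval of slots whose labels consist of one ◁ followed by zero or more +. Segments are nonempty. Any family of pairwise disjoint nonempty intervals is the family of segments of some labelling: give the slots outside these intervals the label −.

Define G_M = (V,E) as follows.

- A list is in V if it has a *fresh segment*, that is, a segment all of whose slots hold configurations in I.
- For u,v ∈ V, put (u,v) ∈ E if u and v are aligned and

  **(∗)** every segment J of u contains a segment J′ of v such that u[p] ⊢ v[p] for all p ∈ J′.

Identify a slot with the position of its label, and an interval with its two endpoints. Both conditions are then MSO-definable. By (A2), automata for V and E can be computed from M.

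There are no loops. Every vertex has a segment, so a loop at u would give u[p] ⊢ u[p] for some p.

**Lemma 5.** If G_M has a directed walk u₀,…,u_t, then there is a run of length t.

*Proof.* Let J₀ be a fresh segment of u₀. Applying (∗) repeatedly gives

J₀ ⊇ J₁ ⊇ ⋯ ⊇ J_t,

where J_i is a segment of u_i and u_{i−1}[p] ⊢ u_i[p] for all p ∈ J_i. Choose p ∈ J_t. Then u₀[p] ∈ I, and u₀[p] ⊢ ⋯ ⊢ u_t[p] is a run. ∎

**Lemma 6.** If there is a run c₀ ⊢ ⋯ ⊢ c_t, then there are vertices u₀,…,u_t with (u_i,u_j) ∈ E for all i<j.

*Proof.* Use 2^(t+1) slots, indexed in lexicographic order by the bit strings b = b₀b₁⋯b_t. For a bit string s of length at most t+1, the slots whose indices begin with s form a nonempty interval J(s).

For 0 ≤ i ≤ t, define the list u_i as follows.

- Its segments are the pairwise disjoint intervals J(s1), for s ∈ {0,1}^i.
- Its slot b holds c_m, where m = b₀ + ⋯ + b_{i−1}.

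These lists are aligned, since all c_m have the same width. The segment J(0^i 1) of u_i holds only c₀, so u_i ∈ V.

Let i<j, and let J(s1) be a segment of u_i. Suppose that s has m ones. The interval

J(s 1 0^(j−i−1) 1)

is a segment of u_j contained in J(s1). In each of its slots, u_i holds c_m and u_j holds c_{m+1}. This proves (∗). ∎

Here is the case t = 2. Brackets mark segments, and the entry m stands for c_m.

```
slot   000  001  010  011  100  101  110  111
u0      0    0    0    0   [0    0    0    0]
u1      0    0   [0    0]   1    1   [1    1]
u2      0   [0]   1   [1]   1   [1]   2   [2]
```

The vertices in Lemma 6 are distinct because there are no loops. Hence ω(G_M) = ∞ if M does not halt.

Suppose that M halts after exactly T steps. Lemma 6 gives ω(G_M) ≥ T+1. For the upper bound we use the Gallai–Roy colouring: let h(v) be the greatest length of a directed walk ending in v. By Lemma 5, h takes values in {0,…,T}. It increases strictly along edges, so it is a proper colouring.

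The condition h(v) = i says that some walk of length i ends in v and no walk of length i+1 does. This is first-order, so each colour class is regular by (A1). Thus χ_reg(G_M) ≤ T+1, which proves Theorem 1. ∎

## 4. Proof of Theorem 2

The following observation is from [BFM]. We include its proof.

**Lemma 7.** An automatic graph (V,E) has a proper regular colouring if and only if a recognizable relation separates E from the identity.

*Proof.* If V₁,…,V_k are the colour classes, then ⋃_{i≠j} V_i × V_j is a separator.

Conversely, let S = ⋃_{i≤m} P_i × Q_i be a separator, with all P_i and Q_i regular. Colour v by the set {i : v ∈ P_i}. This colouring is regular. If (u,v) ∈ E, then u ∈ P_i and v ∈ Q_i for some i. Since (v,v) ∉ S, we have v ∉ P_i. So u and v have different colours. ∎

**Items 1–3.** Theorem 1 and Lemma 7 reduce the halting problem to each of these problems. For membership in Σ₁, enumerate clique bounds, regular colourings or recognizable relations, respectively. Each candidate can be checked by (A1).

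**Item 4.** Let v′ denote the copy of v ∈ {0,1}\* in a disjoint alphabet {0′,1′}. For a length-preserving automatic relation R over {0,1}, put

L(R) = { rev(u) v′ : (u,v) ∈ R }.

A visibly pushdown automaton accepts L(R) with one turn of the stack. It pushes rev(u), and then runs the automaton for R while popping u and reading v′.

If ⋃ P_i × Q_i separates R from the identity Id, then ⋃ rev(P_i)Q_i′ separates L(R) from L(Id).

Conversely, suppose that the language of a deterministic finite automaton separates L(R) from L(Id). For each state q, let P_q be the set of u such that rev(u) leads from the initial state to q. Let Q_q be the set of v such that v′ is accepted from q. Then ⋃_q P_q × Q_q separates R from Id.

So item 3 reduces to item 4, with the fixed language L(Id). Membership in Σ₁ holds because it is decidable whether a context-free language is contained in, or disjoint from, a regular language. ∎

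**Remarks.** Automatic relations are effectively accepted by deterministic two-tape automata. Hence separability of deterministic rational relations by recognizable ones is undecidable too, which answers [Mor, Open Problem X.1.1].

The proof of Lemma 7 yields a finite colouring even if the P_i and Q_i are arbitrary languages. So when M does not halt, E has no separator that is a finite union of products of any kind.

## 5. A second construction

Let A be a nonempty finite relational structure. Write c ≈ d if c = d, c ⊢ d or d ⊢ c.

Define a structure X(A,M) as follows. Its elements are the lists with labels in A that hold an initial configuration in at least one slot. For a k-ary relation symbol R, a tuple (u₁,…,u_k) of elements is in R if the lists are aligned and every slot p satisfies both of these conditions:

- **(a)** u_i[p] ≈ u_j[p] for all i,j;
- **(b)** some u_i[p] is in F, or the labels of slot p in u₁,…,u_k form a tuple of R^A.

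By (A2), this structure is automatic, effectively in M.

The *distance* d(y,z) in a structure Y is measured in its Gaifman graph, where two elements are adjacent if they occur together in a tuple of some relation. The *r-ball* around y is the substructure induced by the elements at distance at most r from y. Call Y *r-locally A* if each of its r-balls maps to A.

**Lemma 8.**

1. If M does not reject, then X(A,M) → A.
2. If M accepts, then X(A,M) →_reg A.
3. If M rejects after T steps, then every finite T-locally A structure maps to X(A,M).

*Proof.* Write c ∼ d if c ⊢\* e and d ⊢\* e for some configuration e. Because ⊢ is a partial function, ∼ is an equivalence relation. It contains ≈. Put

K = { c ∈ C : c ∼ c₀ for some c₀ ∈ I }.

(1) A rejecting configuration has no successor. If it lies in K, it is therefore the end of a run. So K ∩ F = ∅ when M does not reject.

For an element u, let p(u) be the first slot holding a configuration in K. It exists because I ⊆ K. Let h(u) be the label of that slot.

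Suppose (u₁,…,u_k) ∈ R. By (a), exactly the same slots hold members of K in all these lists. So p(u₁) = ⋯ = p(u_k). None of the configurations in this slot is rejecting, and (b) gives (h(u₁),…,h(u_k)) ∈ R^A. Thus h is a homomorphism.

(2) Suppose M accepts after T steps. If c₀ ∈ I, c₀ ⊢\* e and c ⊢\* e, then e has clock at most T. Both derivations therefore have length at most T. Hence K is first-order definable from I and ⊢, and so it is regular. By (A2), the fibres of h are regular.

(3) Fix a run c₀ ⊢ ⋯ ⊢ c_T with c_T ∈ F. Let Y be finite and T-locally A. For each y ∈ Y, choose a map h_y : Y → A that is a homomorphism on the T-ball around y.

Use one slot for each y ∈ Y, in a fixed order. For z ∈ Y, let f(z) be the list whose slot y has

label h_y(z) and configuration c_{min(T, d(y,z))}.

These lists are aligned. Slot z of f(z) holds c₀, so f(z) is an element of X(A,M).

Let (z₁,…,z_k) ∈ R^Y, and fix a slot y. The numbers min(T, d(y,z_i)) differ pairwise by at most one, which gives (a). If one of them equals T, then (b) holds because c_T ∈ F. Otherwise all z_i lie in the T-ball around y, and (b) holds by the choice of h_y. Thus f is a homomorphism. ∎

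Encoding a vertex by truncated distances is a familiar device for building universal graphs; compare [HH] and the wide colourings of [ST]. Here the truncation radius is the running time of a machine.

## 6. Proof of Theorem 3

Let K₂ be a single undirected edge, and put H_M = X(K₂,M). This graph is undirected. It has no loops, since a loop would violate (b) in a slot holding an initial configuration.

By Erdős's theorem [Erd], for all g and n there is a finite graph of girth greater than g and chromatic number at least n. Deleting vertices one at a time, we can make the chromatic number exactly n. In a graph of girth greater than 2T+1, every T-ball is a tree, so the graph is T-locally K₂. Lemma 8 therefore gives the following.

| Behaviour of M | Property of H_M |
|---|---|
| accepts | χ_reg ≤ 2 |
| runs forever | χ ≤ 2 |
| rejects | χ = ∞ |

**Item 1** follows because the accepting machines and the rejecting machines are recursively inseparable.

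**Item 2.** Suppose that every bipartite automatic graph had a proper regular colouring. By the table, M would then fail to reject exactly when χ_reg(H_M) < ∞. This is a Σ₁ condition, whereas failure to reject is Π₁-complete, a contradiction.

**Item 3.** By the de Bruijn–Erdős compactness theorem, χ(G) < ∞ holds exactly when there is a k such that every finite induced subgraph is k-colourable. This is a Σ₂ condition.

For hardness we reduce from the standard Σ₂-complete problem of whether M halts on only finitely many inputs 1ⁿ, n ≥ 1. We may assume that M rejects whenever it halts. Modify H_M as follows.

- A configuration of width w has a third track 1ⁿ0^(w−n), with 1 ≤ n ≤ w, which ⊢ leaves unchanged. Call n its *input*.
- I consists of the initial configurations for all inputs 1ⁿ and all widths w ≥ n, with the input copied to the third track. This set is regular.
- Each slot also carries a *pointer*, which marks one of the first n positions of its configuration, where n is the input of that configuration.
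- An edge must satisfy (a) and (b), which ignore pointers. In addition, its two ends must have different pointers in every slot.

The resulting graph H′_M is automatic by (A2).

Suppose that M halts only on inputs n ≤ n₀. Define K and p(u) as in Lemma 8, and let n(u) be the input of the configuration in slot p(u). By (a), both p(u) and n(u) agree at the two ends of any edge.

If n(u) ≤ n₀, colour u by the pointer in slot p(u). Adjacent vertices of this kind get different colours by the pointer condition.

If n(u) > n₀, colour u by the label of slot p(u). The relation ∼ preserves inputs, so a configuration in K with input n(u) is not rejecting. Adjacent vertices of this kind therefore get different colours by (b). Hence χ(H′_M) ≤ n₀+2.

Conversely, suppose that M halts on 1ⁿ after T steps. Choose a finite graph Y of girth greater than 2T+1 with χ(Y) = n, and a proper colouring κ : Y → {1,…,n}. Build f(z) as in Lemma 8(3) from a rejecting run on 1ⁿ, and place all its pointers at position κ(z). This is a homomorphism Y → H′_M, so χ(H′_M) ≥ n. If M halts on infinitely many inputs, then χ(H′_M) = ∞. ∎

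The gaps in Theorems 1 and 3 cannot be merged into "χ_reg ≤ 2 versus ω = ∞". The existence of a triangle is decidable by (A1), and it distinguishes these two cases.

## 7. Proof of Theorem 4

The *incidence multigraph* of a structure has one node for each element and one for each fact R(y₁,…,y_k). For each position i, an edge joins the fact to y_i. A structure is a *tree* if this multigraph is a tree.

We use three known results.

- **Tree duals** [NT]. For every finite set 𝓕 of finite trees there is a finite D such that a finite Y maps to D exactly when no member of 𝓕 maps to Y. (Take the product of the duals of the individual trees.)
- **Sparse incomparability** [FV, Theorem 5]. If D and B are finite and D ↛ B, then for every g there is a finite Y with Y → D and Y ↛ B whose incidence multigraph has no cycle of length at most g.
- **Finite duality on automatic inputs** [CM]. If D has finite duality, then X → D is decidable for automatic X, and it implies X →_reg D.

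The next lemma combines the first two in a way that is standard in duality theory; compare [LLT].

**Lemma 9.** If condition 1 of Theorem 4 fails, then for every r there is a finite r-locally A structure that does not map to B.

*Proof.* Say that a finite tree with a root element has *height at most r* if all its elements are within distance r of the root.

There are finitely many such trees up to root-preserving homomorphic equivalence. To see this, use induction on r. For each fact containing the root, record its relation symbol, the position of the root, and the classes of the subtrees rooted at its other positions. The set of these records determines the class of the tree, and there are finitely many possible sets. For r = 0, only unary facts occur.

Let 𝓕 contain one representative of each class that does not map to A, and let D be the dual of 𝓕. Then D has finite duality and A → D. Since condition 1 fails, D ↛ B. Apply sparse incomparability with g = 4r+3 to obtain Y with Y → D and Y ↛ B.

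Let P be the r-ball around some y ∈ Y. Every fact used by a shortest path from y to an element of P lies wholly in P. So every node of the incidence multigraph of P is within 2r+1 edges of y. If this multigraph had a cycle, it would have one of length at most 4r+3. Hence P is a tree of height at most r.

Since P → Y → D, no member of 𝓕 maps to P. In particular P is not equivalent to a member of 𝓕, so P → A. Thus Y is r-locally A. ∎

Suppose that condition 1 holds. By [CM], the set {X : X → D} witnesses condition 2, since composing a regular homomorphism with D → B keeps the fibres regular. Condition 2 immediately implies conditions 3 and 4.

Suppose that condition 1 fails. Lemmas 8(3) and 9 show that X(A,M) ↛ B whenever M rejects.

If M accepts, then X(A,M) →_reg A by Lemma 8(2). A set as in condition 3 would therefore recursively separate accepting machines from rejecting ones. So condition 3 fails, and hence so does condition 2.

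If condition 4 held, then by Lemma 8(1) the machine M would fail to reject exactly when X(A,M) →_reg B. This is a Σ₁ condition by (A1), which is again impossible. So condition 4 fails as well. ∎
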